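\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\weak{\rightharpoonup}
\def\proof{\noindent\textbf{Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\Large Second order Caffarelli-Kohn-Nirenberg inequalities with large weights:
sharp asymptotics, breaking positivity and breaking axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We study the Caffarelli-Kohn-Nirenberg inequality for $\Delta(|x|^\alpha\Delta)$ when $|\alpha|$ is large.
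In $\R^n$, $n\ge3$, we find the order of the best constant for every exponent $q$. For $q\ne 2n/(n-2)$ we find its exact asymptotics and the limiting shape of the extremals. Below that exponent the extremals concentrate on a plane and lose axial symmetry. Above it they concentrate on a line, and their cross section maximizes the Stein-Tomas inequality. On every smooth cone, under Navier or Dirichlet conditions, all extremals change sign. This answers a question of Caldiroli and Musina.
\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $n\ge2$, let $\Sigma\subseteq\S^{n-1}$ be a domain of class $C^2$, and let $\C_\Sigma=\{r\sigma~|~r>0,\ \sigma\in\Sigma\}$. Throughout the paper
$$
2<q<\infty,\qquad q\le 2^{**}:=\frac{2n}{n-4}\ \text{ if }n\ge5,\qquad \beta=n-q\,\frac{n-4+\alpha}{2}.
$$
Our subject is the best constant
\begin{equation}\label{eq:S}
S_q(\C_\Sigma;\alpha)=\inf_{u\ne0}\frac{\int_{\C_\Sigma}|x|^\alpha|\Delta u|^2dx}{\big(\int_{\C_\Sigma}|x|^{-\beta}|u|^qdx\big)^{2/q}}.
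\end{equation}
Here $u\in C^2(\overline{\C_\Sigma})$ is real and vanishes on $\partial\C_\Sigma$, near $0$ and near $\infty$ (Navier case). For $\Sigma\ne\S^{n-1}$, the infimum over $C^2_c(\C_\Sigma)$ is denoted by $S^D_q(\C_\Sigma;\alpha)$ (Dirichlet case). Extremals are sought in the completions of these spaces. We abbreviate $S_q(\alpha)=S_q(\R^n\setminus\{0\};\alpha)$, and we put
$$
b=\frac{|\alpha-2|}{2},\qquad \gamma_\alpha=\Big(\frac{n-2}{2}\Big)^2-b^2,\qquad
\overline\gamma_\alpha=\Big(\frac{n-2}{2}\Big)^2+b^2 .
$$

Caldiroli and Musina \cite{CM} proved that (\ref{eq:S}) is positive exactly when $-\gamma_\alpha$ is not a Dirichlet eigenvalue of $\Sigma$, and that $S_q^D$ is always positive. A positive constant is attained if $q$ is subcritical, or if $q=2^{**}$ and it lies below the Sobolev constant \cite[Theorems 0.1--0.3 and 5.1]{CM}. They also showed that for large $|\alpha|$ extremals are not radial, and that they change sign if $q$ is close to $2$, depending on $\alpha$. They asked whether positivity fails for all large $\alpha$ \cite[Appendix B.2, ii)]{CM}. In the opposite direction, Musina \cite{M} proved that extremals in the whole space have constant sign for $4-n<\alpha<n$.

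The first order inequalities of \cite{CKN} are much better understood. Their extremals are positive and axially symmetric \cite{SW}. The exact range of radial symmetry was found in \cite{DEL}; see \cite{FLZ} for general $p$. For large weights Catrina and Wang \cite{CW} showed that extremals concentrate at a point, with the ground state of a Schr\"odinger equation as profile. We determine what happens to (\ref{eq:S}) for large weights. The answer is of a different kind, and it is governed by Fourier restriction.

For the whole space we assume $n\ge3$ and write
$$
b-\frac{n-2}{2}=k+\theta,\qquad k\in\mathbb Z,\quad -\tfrac12<\theta\le\tfrac12 .
$$
When $k\ge0$, the constant $S_q(\alpha)$ vanishes if and only if $\theta=0$. Set
$$
2^*=\frac{2n}{n-2},\qquad
\kappa=\begin{cases}\frac{n-2}{2}\big(\frac12-\frac1q\big)&\text{if }q\le2^*,\\[2pt]
\frac{n-2}{2}-\frac{n-1}{q}&\text{if }q\ge2^*.\end{cases}
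$$

\begin{Theorem}\label{T:order}
There is $C=C(n,q)$ such that, whenever $k\ge1$,
$$
C^{-1}k^{2-2\kappa}|\theta|^{1+2/q}\le S_q(\alpha)\le C\,k^{2-2\kappa}|\theta|^{1+2/q}.
$$
\end{Theorem}

The lower bound is a Carleman estimate. For $\theta$ away from $0$, estimates of this type are known, see \cite{JK,J,DZ}, and we follow Jerison's idea \cite{J} of deducing them from Sogge's inequality. Our main task is to find the exact constant and the extremals. This requires a limit problem, which is built on a space $X$ with points $(\zeta,y)$ and on a real Hilbert space $\F$.

\medskip\noindent
\textbf{Case $q>2^*$.} Let $X=\{\pm1\}\times\R^{n-1}$ and $c_q=1$. The space $\F$ consists of the real valued functions of the form
\begin{equation}\label{eq:herglotz}
h(y)=(2\pi)^{\frac{1-n}{2}}\int_{\S^{n-2}}g(\omega)e^{iy\cdot\omega}d\omega,\qquad \|h\|:=\|g\|_{L^2(\S^{n-2})}.
\end{equation}
Fix $e\in\S^{n-1}$. For functions $Y$ on $\S^{n-1}$ and $W$ on $X$ put
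$$
R_kY(\zeta,y)=k^{-\frac{n-2}{2}}\,Y\big(\zeta\exp_e(y/k)\big),\qquad [W]_k=\zeta^kW .
$$

\noindent
\textbf{Case $q<2^*$.} Let $X=\S^1\times\R^{n-2}$ and $c_q=\frac{2^{q/2}}{2\pi}\int_0^{2\pi}|\cos\phi|^qd\phi$. The space $\F\subset L^2(X;\mathbb C)$ consists of the functions
$$
h(e^{i\phi},\cdot)=e^{-i\phi H}h_0,\qquad H=\tfrac12\big(-\Delta_y+|y|^2-(n-2)\big),\quad h_0\in L^2(\R^{n-2};\mathbb C),
$$
with the norm of $L^2(X)$. Viewing $\S^{n-1}$ in $\mathbb C\times\R^{n-2}$, put
$$
R_kY(\zeta,y)=k^{-\frac{n-2}{4}}\,Y\Big(\zeta\sqrt{1-|y|^2/k},\ y/\sqrt k\Big),\qquad [W]_k=\sqrt2\,{\rm Re}(\zeta^kW),
$$
with $R_kY=0$ for $|y|^2>k$.

\medskip
In both cases let $m_0(\theta)=1$ and $m_j(\theta)=|j/\theta-1|$ for $j\ne0$. Let $\X_\theta$ be the space of sequences $f=(f_j)_{j\in\mathbb Z}$ in $H^1(\R;\F)$ with
$$
\|f\|^2:=\sum_j\int_\R\big(\|f_j'\|^2+m_j(\theta)^2\|f_j\|^2\big)ds<\infty .
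$$
For $\theta=0$ this means that $f_j=0$ for $j\neq0$. Define
\begin{equation}\label{eq:limit}
\T f=\sum_j\zeta^jf_j,\qquad \N(f)=\Big(c_q\int_{\R\times X}|\T f|^q\Big)^{1/q},\qquad
\Lambda_q(\theta)=\inf_{f\in\X_\theta,\ \N(f)\ne0}\frac{\|f\|^2}{\N(f)^2}.
\end{equation}
When $q>2^*$ we also need the scalar version of this problem, in which $\F$ is replaced by $\R$ and $X$ by $\{\pm1\}$. We call its space $\mathcal E_\theta$ and its infimum $M_q(\theta)$. Finally, $\mathcal R_q=\sup_{h\in\F\setminus\{0\}}\|h\|_{L^q(\R^{n-1})}/\|h\|$ is the best constant in the Stein-Tomas inequality for $\S^{n-2}$.

\begin{Theorem}\label{T:main}
Let $n\ge3$ and $q\ne2^*$. Let $\alpha$ run through a sequence with $k\to\infty$ and $0\ne\theta\to\theta_0$. Then
$$
\frac{S_q(\alpha)}{4k^{2-2\kappa}|\theta|^{1+2/q}}\to\Lambda_q(\theta_0)\in(0,\infty).
$$
Take any extremals $u$ for $S_q(\alpha)$ and write
\begin{equation}\label{eq:uv}
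u(x)=|x|^{\frac{4-n-\alpha}{2}}\,v\Big(-|\theta|\log|x|,\frac{x}{|x|}\Big).
\end{equation}
Up to constant factors, dilations, rotations and a subsequence, there is a minimizer $f$ for $\Lambda_q(\theta_0)$ such that
$$
R_kv-[\T f]_k\to0\ \text{ in }L^q_{\rm loc}(\R\times X),\qquad k^{-\kappa}\|v\|_{L^q(\R\times\S^{n-1})}\to\N(f).
$$
If $q>2^*$, then $\Lambda_q(\theta_0)=M_q(\theta_0)/\mathcal R_q^2$ and $f_j(s)=a_j(s)h$, where $a$ achieves $M_q(\theta_0)$ and $h$ achieves $\mathcal R_q$.
\end{Theorem}

The convergence of the norms says that no mass is lost. Thus $|x|^{-\beta}|u|^qdx$ concentrates within an angle $O(|\alpha|^{-1})$ of a line if $q>2^*$, and within an angle $O(|\alpha|^{-1/2})$ of a two-dimensional plane if $q<2^*$.

The next theorem settles the question on \textbf{breaking positivity}. It holds on every cone and is uniform in $q$.

\begin{Theorem}\label{T:pos}
Let $n\ge2$ and let $\Sigma\subseteq\S^{n-1}$ be a domain of class $C^2$. If $n=4$, restrict $q$ to a bounded interval $(2,q_0]$. There is $\alpha_0$, independent of $q$, such that the following holds for $|\alpha|\ge\alpha_0$. Each of the constants $S_q(\C_\Sigma;\alpha)$ and $S_q^D(\C_\Sigma;\alpha)$ is attained whenever it is positive, and all its extremals change sign.
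\end{Theorem}

We call $u$ axially symmetric if it depends only on $|x|$ and $x\cdot e$ for some $e\in\S^{n-1}$. In contrast with the first order case, there is \textbf{breaking of axial symmetry}.

\begin{Theorem}\label{T:axial}
Let $n\ge3$, fix $q$, and consider values of $\alpha$ with $\theta\ne0$.
\begin{itemize}
\item[$(i)$] If $q<2^*$ and $|\alpha|$ is large, no extremal for $S_q(\alpha)$ is axially symmetric.
\item[$(ii)$] If $n\ge4$, $q>2^*$ is an even integer and $|\alpha|$ is large, every extremal for $S_q(\alpha)$ is axially symmetric.
\item[$(iii)$] If $q>2^*$ and axially symmetric extremals exist for arbitrarily large $|\alpha|$, then constant densities $g$ in (\ref{eq:herglotz}) achieve $\mathcal R_q$.
\end{itemize}
\end{Theorem}

For $n=3$ and $2<q<6$, part $(i)$ means that an extremal is invariant under only finitely many rotations. Part $(ii)$ covers the limiting exponent $2^{**}$ for $n=5,6,8$, and it relies on the sharp restriction theorems in \cite{CO,OQ}. By $(iii)$, an extension of $(ii)$ to other exponents would determine the corresponding sharp Stein-Tomas constants.

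The idea that the Stein-Tomas exponent controls the symmetry of fourth order ground states is due to Lenzmann and Weth \cite{LW}. They used it to break radial symmetry for the biharmonic Schr\"odinger equation with constant coefficients.

\section{Inequalities}\label{S:ineq}

Let $\mathcal Z_\Sigma=\R\times\Sigma$. We use the Emden-Fowler transform $u(x)=|x|^{\frac{4-n-\alpha}{2}}w(-\log|x|,x/|x|)$. By \cite{CM1} and \cite[Section 1]{CM}, it turns the quotient in (\ref{eq:S}) into $E(w)/\|w\|_q^2$, where
\begin{equation}\label{eq:E}
E(w)=\int_{\mathcal Z_\Sigma}\big(|\Delta_\sigma w-\gamma_\alpha w|^2+w_{ss}^2+2|\nabla_\sigma w_s|^2+2\overline\gamma_\alpha w_s^2\big)\,ds\,d\sigma .
\end{equation}
The function spaces become $H^2\cap H^1_0(\mathcal Z_\Sigma)$ in the Navier case and $H^2_0(\mathcal Z_\Sigma)$ in the Dirichlet case. The Gagliardo-Nirenberg inequality gives, for $\mu\ge1$,
\begin{equation}\label{eq:GN}
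\|w\|_q^2\le C\mu^{n-4-2n/q}\big(\|w\|_{H^2}^2+\mu^4\|w\|_2^2\big).
\end{equation}
Here $C$ is independent of $q$, provided $q\le q_0$ when $n=4$. To see this, interpolate between $q=2$ and $q=\infty$, $q_0$ or $2^{**}$, according to the dimension.

\subsection{Splitting into spherical harmonics}

Let $\Sigma=\S^{n-1}$, $n\ge3$, $k\ge1$ and $\theta\ne0$. Denote by $\HH_\ell$ the real spherical harmonics of degree $\ell$. Sogge \cite{S1} proved that for every $q\ge2$
\begin{equation}\label{eq:sogge}
C^{-1}(1+\ell)^\kappa\le\sup_{0\ne Y\in\HH_\ell}\frac{\|Y\|_q}{\|Y\|_2}\le C(1+\ell)^\kappa .
\end{equation}
Let $\xi$ be the Fourier variable dual to $s$. On $\HH_\ell$ the form $E$ has the symbol
\begin{equation}\label{eq:symbol}
\Big(\xi^2+\big(\ell+\tfrac{n-2}{2}+b\big)^2\Big)\Big(\xi^2+\big(\ell+\tfrac{n-2}{2}-b\big)^2\Big).
\end{equation}
Write $w(s,\sigma)=v(|\theta|s,\sigma)$, as in (\ref{eq:uv}), and $v=\sum_{j\ge-k}v_j$ with $v_j(s)\in\HH_{k+j}$. Then $E(w)=4b^2|\theta|\,Q(v)$, where, with $m_j=m_j(\theta)$,
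$$
Q(v)=\sum_{j\ge-k}\int_\R\frac{\theta^2\xi^2+(2b+j-\theta)^2}{4b^2}\,(\xi^2+m_j^2)\,\|\hat v_j(\xi)\|_2^2\,d\xi .
$$
Setting $N(v)=k^{-\kappa}\|v\|_q$ we obtain
\begin{equation}\label{eq:L}
S_q(\alpha)=4b^2k^{-2\kappa}|\theta|^{1+2/q}L_\alpha,\qquad L_\alpha:=\inf_{v\ne0}\frac{Q(v)}{N(v)^2}.
\end{equation}
Let $e_j=\int_\R(\|v_j'\|_2^2+m_j^2\|v_j\|_2^2)ds$. Since $2b+j-\theta\ge b$, we have $\sum_je_j\le4Q(v)$. Moreover $m_j\ge\max\{1,|j|\}$ and
\begin{equation}\label{eq:1d}
\sup_s\|v_j(s)\|_2^2\le\frac{e_j}{m_j},\qquad
\Big(\int_\R\|v_j\|_2^q\,ds\Big)^{1/q}\le m_j^{-\frac12-\frac1q}\,e_j^{1/2}.
\end{equation}
The second bound follows from the first one and from $\int\|v_j\|_2^2\le e_j/m_j^2$.

\begin{Lemma}\label{L:tail}
There is $C=C(n,q)$ such that, for $1\le J\le k$,
$$
N(v)\le C\,Q(v)^{1/2},\qquad N\Big(\sum_{|j|>J}v_j\Big)\le C\,J^{-1/q}Q(v)^{1/2}.
$$
\end{Lemma}

\proof
For $|j|\le k$, (\ref{eq:sogge}) and (\ref{eq:1d}) give $N(v_j)\le Cm_j^{-1/2-1/q}e_j^{1/2}$. These terms are summed by the Cauchy-Schwarz inequality, since $\sum_{|j|>J}m_j^{-1-2/q}\le CJ^{-2/q}$.

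It remains to treat $v^\sharp=\sum_{j>k}v_j$. For $\ell>2k$ the symbol (\ref{eq:symbol}) is at least $c(\xi^2+\ell^2)^2$. Hence the corresponding function $w^\sharp$ satisfies $\|w^\sharp\|_{H^2}^2+k^4\|w^\sharp\|_2^2\le CE(w^\sharp)\le Ck^2Q(v)$. Now use (\ref{eq:GN}) with $\mu=k$, and $2\kappa\ge n-2-2(n-1)/q$:
$$
N(v^\sharp)^2\le k^{-2\kappa}\|w^\sharp\|_q^2\le Ck^{n-2-2n/q-2\kappa}Q(v)\le Ck^{-2/q}Q(v).
$$
\QED

\subsection{Proof of Theorem \ref{T:order}}

Lemma \ref{L:tail} gives $L_\alpha\ge c>0$. For the upper bound take $v=\f(s)Y(\sigma)$, where $\f\in C_c^\infty(\R)$ is fixed and $Y\in\HH_k$ realizes the supremum in (\ref{eq:sogge}). This gives $L_\alpha\le C$, and we conclude by (\ref{eq:L}).
\QED

For $n\geq5$ and $q=2^{**}$ one has $2-2\kappa=(4-n)/n<0$. So $S_q(\alpha)\to0$, and extremals exist in this case too when $k$ is large and $\theta\ne0$.

\section{Asymptotics of extremals}\label{S:asym}

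In this section $q\ne2^*$. Let $U_R\subset\S^{n-1}$ be the set that corresponds to $\{|y|\le R\}$ in the definition of $R_k$. It is a pair of caps if $q>2^*$ and a tube around a great circle if $q<2^*$. As $k\to\infty$,
\begin{equation}\label{eq:scale}
k^{-q\kappa}\int_{U_R}|Y|^q=(1+o(1))\int_{|y|\le R}|R_kY|^q,\qquad
\int\big|[W]_k\big|^q\to c_q\int|W|^q
\end{equation}
for all $Y$ and for any fixed $W\in L^q$. The first formula is a change of variables. For the second one, when $q<2^*$, expand $|\cos|^q$ in a Fourier series and use the Riemann-Lebesgue lemma.

The following facts are proved in Appendix \ref{S:harm}.

\begin{Proposition}\label{P:harm}
The space $\F$ embeds continuously in $L^q(X)$. There are a dense subspace $\F_0\subset\F$ of countable dimension and linear maps $I_\ell\colon\F_0\to\HH_\ell$, with $\|I_\ell g\|_2\to\|g\|$, that have the following properties. For a sequence $Y_\ell\in\HH_\ell$ bounded in $L^2$, write $Y_\ell\weak h$ if $\langle Y_\ell,I_\ell g\rangle\to\langle h,g\rangle$ for all $g\in\F_0$.
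\begin{itemize}
\item[$(i)$] If $j$ is fixed and $Y_{k+j}\weak h$, then $R_kY_{k+j}-[\zeta^jh]_k\to0$ in $L^q_{\rm loc}(X)$. If $q>2^*$, the convergence holds in $C^1_{\rm loc}$.
\item[$(ii)$] For fixed $j$ and $g\in\F_0$,
$\lim_{R\to\infty}\limsup_{k\to\infty}k^{-\kappa}\|I_{k+j}g\|_{L^q(\S^{n-1}\setminus U_R)}=0$.
\item[$(iii)$] If $\|Y_\ell\|_2\le C$ and $\|Y_\ell\|_q\ge c\,\ell^\kappa$, the $Y_\ell$ can be rotated so that every weak limit point is nonzero. If $q>2^*$, any rotations that place a maximum point of $|Y_\ell|$ at $e$ will do.
\end{itemize}
\end{Proposition}

By a diagonal argument every bounded sequence has a subsequence with $Y_\ell\weak h$ and $\|h\|\le\liminf\|Y_\ell\|_2$. By polarization, $I_\ell g\weak g$.

\subsection{Weak limits}

From now on $k\to\infty$, $\theta\to\theta_0$ and $\X=\X_{\theta_0}$. We omit the index of the sequence. The estimates (\ref{eq:1d}) hold also for $\F$-valued functions. Hence the series $\T f$ converges in $L^q(\R\times X)$ and $\N(f)\le C\|f\|$. In particular $\Lambda_q(\theta_0)>0$.

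Let $\mathcal D$ be the dense subspace of all $g\in\X$ with finitely many nonzero components, each in $C^\infty_c(\R)\otimes\F_0$. For $g\in\mathcal D$ put $Ig=\sum_jI_{k+j}g_j$. The formula for $Q$ shows that $Q(Ig)\to\|g\|^2$. We denote by $Q(\cdot,\cdot)$ the bilinear form of $Q$.

\begin{Lemma}\label{L:weak}
Assume that $Q(v)$ is bounded. Along a subsequence there is $f\in\X$, called the limit of $v$, such that $v_j(s)\weak f_j(s)$ for all $j$ and $s$, and
\begin{itemize}
\item[$(a)$] $Q(v,Ig)\to\langle f,g\rangle$ for $g\in\mathcal D$, and $\|f\|^2\le\liminf Q(v)$;
\item[$(b)$] $R_kv-[\T f]_k\to0$ in $L^q_{\rm loc}(\R\times X)$.
\end{itemize}
\end{Lemma}

\proof
Each $v_j$ is bounded in $H^1(\R;L^2)$, so it is uniformly bounded and uniformly H\"older continuous in $s$. A diagonal argument gives bounded continuous functions $f_j\colon\R\to\F$ with $v_j(s)\weak f_j(s)$ for every $s$. If $\theta_0=0$ and $j\ne0$, then $f_j=0$ by (\ref{eq:1d}).

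Let $g\in\mathcal D$. Moving all $s$-derivatives onto $g$ we find
$$
Q(v,Ig)\to\sum_j\int_\R\big\langle f_j,\ m_j(\theta_0)^2g_j-g_j''\big\rangle ds .
$$
The limit is at most $\liminf Q(v)^{1/2}\|g\|$. So it equals $\langle\tilde f,g\rangle$ for some $\tilde f\in\X$ with $\|\tilde f\|^2\le\liminf Q(v)$. The difference $f_j-\tilde f_j$ is a bounded solution of $\f''=m_j(\theta_0)^2\f$, hence it vanishes. This proves $(a)$.

For a single component, $(b)$ follows from Proposition \ref{P:harm}$(i)$, from (\ref{eq:sogge}) and from dominated convergence in $s$. The components with $|j|>J$ are uniformly small by Lemma \ref{L:tail}.
\QED

Let $K_R=[-R,R]\times U_R$. By $(b)$ and (\ref{eq:scale}),
\begin{equation}\label{eq:local}
\lim_{R\to\infty}\ \lim_{k\to\infty}N(v\,1_{K_R})=\N(f).
\end{equation}
We call $v$ \emph{tight} if $\lim_{R}\limsup_kN(v\,1_{K_R^c})=0$. By (\ref{eq:local}), this is equivalent to $N(v)\to\N(f)$. For $g\in\mathcal D$ the sequence $Ig$ has limit $g$, and it is tight by Proposition \ref{P:harm}$(ii)$. Thus $N(Ig)\to\N(g)$, and by density
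\begin{equation}\label{eq:limsup}
\limsup L_\alpha\le\Lambda_q(\theta_0).
\end{equation}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:main}

Normalize the extremals so that $Q(v)=N(v)^q=L_\alpha^{q/(q-2)}$. These numbers stay in a compact subset of $(0,\infty)$. The Euler-Lagrange equation reads
\begin{equation}\label{eq:EL}
Q(v,\psi)=k^{-q\kappa}\int|v|^{q-2}v\,\psi\qquad\text{for all }\psi\in H^2(\R\times\S^{n-1}).
\end{equation}

\noindent\textbf{Step 1: a nonzero limit.}
By Lemma \ref{L:tail}, along a subsequence there is a fixed $j_0$ with $N(v_{j_0})\ge c>0$. By (\ref{eq:sogge}),
$$
N(v_{j_0})^q\le C\sup_s\big(k^{-\kappa}\|v_{j_0}(s)\|_q\big)^{q-2}\int_\R\|v_{j_0}\|_2^2\,ds .
$$
After a translation in $s$, that is, a dilation in $x$, we therefore have
\begin{equation}\label{eq:saturate}
\|v_{j_0}(0)\|_q\ge c\,k^\kappa,\qquad\|v_{j_0}(0)\|_2\le C .
\end{equation}
We rotate $v$ as prescribed by Proposition \ref{P:harm}$(iii)$ for $v_{j_0}(0)$. Then Lemma \ref{L:weak} gives a limit $f$ with $f_{j_0}(0)\ne0$.

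\medskip\noindent\textbf{Step 2: no loss of mass.}
Take $\psi=Ig$ in (\ref{eq:EL}), with $g\in\mathcal D$. H\"older's inequality gives
$$
Q(v,Ig)\le N(v1_{K_R})^{q-1}N(Ig)+N(v)^{q-1}N(1_{K_R^c}Ig).
$$
Let $k\to\infty$ and then $R\to\infty$. We get $\langle f,g\rangle\le\N(f)^{q-1}\N(g)$. Letting $g\to f$, and writing $\Lambda=\Lambda_q(\theta_0)$, we obtain
$$
\|f\|^2\le\N(f)^q\le\Lambda^{-q/2}\|f\|^q .
$$
Since $f\ne0$, Lemma \ref{L:weak}$(a)$ and (\ref{eq:limsup}) yield
$$
\Lambda^{\frac{q}{q-2}}\le\|f\|^2\le\liminf L_\alpha^{\frac q{q-2}}\le\limsup L_\alpha^{\frac q{q-2}}\le\Lambda^{\frac{q}{q-2}} .
$$
So equality holds throughout the last two displays. Hence $L_\alpha\to\Lambda$, the function $f$ is a minimizer, $\|f\|^2=\N(f)^q$, and $v$ is tight. The argument applies to every subsequence, so $L_\alpha\to\Lambda$ along the whole sequence. Since $b/k\to1$, the asymptotic formula follows from (\ref{eq:L}).

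\medskip\noindent\textbf{Step 3: factorization for $q>2^*$.}
Put $M=M_q(\theta_0)$. Testing with products $a\otimes h$ gives $\Lambda\le M/\mathcal R_q^2$. Conversely, let $f\in\X$ and regard $W=\T f$ as an $\F$-valued function on $\R\times\{\pm1\}$. Expand $f=\sum_ia^{(i)}\otimes h_i$ in an orthonormal basis of $\F$. Then
$$
\mathcal R_q^{-2}\N(f)^2\le\Big\|\sum_i\langle W,h_i\rangle^2\Big\|_{q/2}
\le\sum_i\|\T a^{(i)}\|_q^2\le M^{-1}\|f\|^2 .
$$
Thus $\Lambda=M/\mathcal R_q^2$.

If $f$ is a minimizer, equality holds for every choice of the basis. By the strict convexity of $L^{q/2}$, for each unit vector $h_1$ the ratio $\langle W,h_1\rangle^2/\|W\|^2$ is a.e.\ constant on $\{W\ne0\}$. Letting $h_1$ run through a countable dense set of unit vectors, we see that $W$ takes its values in a fixed line $\R h$. The part of $f$ orthogonal to $h$ does not contribute to $\T f$, so it vanishes by minimality. Therefore $f=a\otimes h$, and both factors are optimal.
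\QED

\begin{Remark}
Let $q>2^*$. If $\theta_0=0$, then $a_0$ is a multiple of a translate of $(\cosh\frac{q-2}{2}s)^{-2/(q-2)}$, and the two halves of the line carry the same mass. If $\theta_0=\frac12$, all the mass sits on one half line. Indeed, $a_j^\pm=\frac12(a_j\pm a_{1-j})$ then defines an orthogonal splitting of $a$, and $\T a^\pm$ is supported in $\{\zeta=\pm1\}$. As $q>2$, one of the two parts of a minimizer must vanish.
\end{Remark}

\section{Breaking positivity}\label{S:BP}

Here $n\ge2$, $\Sigma$ is any domain of class $C^2$, and $\mu=\sqrt{-\gamma_\alpha}$ is large. We show that $E$ is coercive at the scale $1/\mu$ on nonnegative functions, but not on general ones.

\begin{Lemma}\label{L:slice}
There are $c,\mu_0>0$, depending only on $\Sigma$, such that
$$
\|\Delta_\sigma\f+\mu^2\f\|_{L^2(\Sigma)}\ge c\,\mu^2\|\f\|_{L^2(\Sigma)}
$$
for all $\mu\ge\mu_0$ and all nonnegative $\f\in H^2\cap H^1_0(\Sigma)$.
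\end{Lemma}

\proof
Suppose not, and multiply the metric of the sphere by $\mu^2$. We get sequences $\mu\to\infty$, $\eps\to0^+$ and $0\le\f\ne0$ such that $g=\Delta\f+\f$ satisfies $\|g\|_2\le\eps\|\f\|_2$. Extend $\f$ and $g$ by zero outside $\Sigma$. For $p$ in the dilated sphere put
$$
F(p)=\int(1+d(p,\cdot))^{-n}\big(\f^2+\eps^{-2}g^2\big)>0,\qquad G(p)=\int_{B(p,1)}\f^2 .
$$
Fubini's theorem gives $\int F\le C\int G$, with $C$ independent of $\mu$. So there is a point $p$ with $F(p)\le CG(p)$, and we normalize $G(p)=1$.

In normal coordinates at $p$ the metrics converge locally to the flat one. Along a subsequence the domains converge to a set $\Omega$, which is $\R^{n-1}$ or a half space. The bound on $F(p)$ shows that $\f$ is bounded in $L^2_{\rm loc}$ and that $g\to0$ in $L^2_{\rm loc}$. By Caccioppoli's inequality $\f$ is bounded in $H^1_{\rm loc}$. Hence a subsequence converges in $L^2_{\rm loc}$ to a nonzero function $\f_\infty\ge0$, which vanishes outside $\Omega$ and solves $\Delta\f_\infty+\f_\infty=0$ in $\Omega$.

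By the strong maximum principle $\f_\infty>0$ in $\Omega$. Choose a ball $B\Subset\Omega$ with first Dirichlet eigenvalue $\lambda<1$, and let $\psi>0$ be the eigenfunction. Green's formula gives
$$
0<(1-\lambda)\int_B\f_\infty\psi=\int_{\partial B}\f_\infty\,\partial_\nu\psi\le0,
$$
a contradiction.
\QED

\begin{Lemma}\label{L:test}
For every $\eps>0$ and all large $\mu$ there is a nonzero $w\in C^\infty_c(\mathcal Z_\Sigma)$ such that $E(w)\le\eps\,\mu^{4-n+2n/q}\|w\|_q^2$ for all $q\ge2$.
\end{Lemma}

\proof
For $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$ let
$$
P(\xi)=(1-|\xi'|^2)^2+\xi_1^4+2\xi_1^2|\xi'|^2+2\xi_1^2,\qquad E_0(\f)=\int_{\R^n}P\,|\hat\f|^2 .
$$
The symbol $P$ vanishes to second order on $\{\xi_1=0,\ |\xi'|=1\}$, which has codimension two. Hence $A_\delta=\int_{|\xi|<2}(P+\delta)^{-1}d\xi\to\infty$ as $\delta\to0^+$. The function
$$
\f_\delta(x)=\frac{2}{A_\delta}\int_{|\xi|<2}\frac{\cos(x\cdot\xi)}{P(\xi)+\delta}\,d\xi
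$$
is smooth, belongs to $H^2(\R^n)$, is at least $1$ for $|x|\le\frac12$, and satisfies $E_0(\f_\delta)\le C/A_\delta$. Cutting it off far away, we get $\f\in C_c^\infty(\R^n)$ with $\f\ge1$ on $B_{1/2}$ and with $E_0(\f)$ as small as we wish.

Fix $e\in\Sigma$ and set $w(s,\exp_ey)=\f(\mu s,\mu y)$. Since $\overline\gamma_\alpha/\mu^2\to1$, we have $E(w)=\mu^{4-n}(E_0(\f)+o(1))$ as $\mu\to\infty$. On the other hand $\|w\|_q^2\ge c\,\mu^{-2n/q}$, with $c$ depending only on $n$.
\QED

\subsection{Proof of Theorem \ref{T:pos}}

Let $w\in H^2\cap H^1_0(\mathcal Z_\Sigma)$ be nonnegative. Apply Lemma \ref{L:slice} to $w(s,\cdot)$ and integrate in $s$. By (\ref{eq:E}) this gives $\mu^4\|w\|_2^2\le CE(w)$, and then $\|\Delta_\sigma w\|_2^2\le CE(w)$. Elliptic regularity on $\Sigma$ and the remaining terms of (\ref{eq:E}) yield $\|w\|_{H^2}^2\le CE(w)$. By (\ref{eq:GN}),
$$
E(w)\ge c_0\,\mu^{4-n+2n/q}\|w\|_q^2,
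$$
with $c_0>0$ independent of $q$ and of $\mu\ge\mu_0$. Lemma \ref{L:test} with $\eps=c_0/2$ shows that, for large $\mu$, no function of constant sign is an extremal, under either boundary condition.

For $q=2^{**}$ the exponent $4-n+2n/q$ is zero, so both best constants tend to $0$ by Lemma \ref{L:test}. Existence now follows, for all $q$, from the results of \cite{CM} recalled in the Introduction.
\QED

\section{Breaking axial symmetry}\label{S:BS}

We prove Theorem \ref{T:axial}. Any sequence with $|\alpha|\to\infty$ has a subsequence along which $\theta$ converges, so Section \ref{SS:main} applies. We keep its notation.

\subsection{Proof of parts $(i)$ and $(iii)$}

Suppose that the extremals are axially symmetric along such a sequence. Then $v_{j_0}(0)$ is a zonal harmonic.

Let $q<2^*$, and pick $r$ with $\max\{q,\frac{2(n-1)}{n-2}\}<r<2^*$. By (\ref{eq:Zbound}) below and the $L^2$ bound in (\ref{eq:saturate}),
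$$
\|v_{j_0}(0)\|_r\le Ck^{\frac{n-2}{2}-\frac{n-1}{r}}=o\Big(k^{\frac{n-2}{2}(\frac12-\frac1r)}\Big).
$$
Interpolation with $L^2$ gives $\|v_{j_0}(0)\|_q=o(k^\kappa)$. This contradicts (\ref{eq:saturate}) and proves $(i)$.

Let $q>2^*$. The modulus of a nonconstant zonal harmonic is maximal only on its axis. So after Step 1 the axis is $\R e$, and the profile $h$ is radial. Its density is then constant, which proves $(iii)$.
\QED

\subsection{The linearized limit problem}

Now let $n\ge4$ and let $q>2^*$ be even. The condition $q\le2^{**}$ forces $n\le8$. We use the following theorem, proved in \cite{CO} for $q=4$ and in \cite{OQ} for $q\ge6$.

\smallskip\noindent
\emph{If $3\le d\le7$ and $q\ge4$ is even, the complex maximizers of the Fourier extension inequality from $L^2(\S^{d-1})$ to $L^q(\R^d)$ are the nonzero multiples of the characters $e^{iy_0\cdot\omega}$.}
\smallskip

A complex function of the form (\ref{eq:herglotz}) splits as $h_1+ih_2$ with $h_1,h_2\in\F$. Its squared norm is $\|h_1\|^2+\|h_2\|^2$, while $\|h_1+ih_2\|_q^2\le\|h_1\|_q^2+\|h_2\|_q^2$. So the real and complex best constants agree. Hence the maximizers for $\mathcal R_q$ are the nonzero multiples of the translates of $h_*=\J/\|\J\|$, where
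$$
\J(y)=(2\pi)^{1-n}\int_{\S^{n-2}}e^{iy\cdot\omega}d\omega .
$$

\begin{Lemma}\label{L:nondeg}
Let $f=a\otimes h_*$ achieve $\Lambda_q(\theta_0)$, with $\|f\|^2=\N(f)^q$. Let $\Phi\in\X$ be odd in $y_1$ and satisfy
\begin{equation}\label{eq:lin}
\langle\Phi,g\rangle=(q-1)\int_{\R\times X}(\T f)^{q-2}\,\T\Phi\ \T g\qquad\text{for all }g\in\X .
\end{equation}
Then $\Phi$ is a multiple of $a\otimes\partial_1h_*$.
\end{Lemma}

\proof
Define nonnegative operators $A$ on $\mathcal E_{\theta_0}$ and $B$ on $\F$ by
$$
\langle A\f,\f\rangle=\|h_*\|_q^q\int(\T a)^{q-2}(\T\f)^2,\qquad
\langle Bh,h\rangle=\|h_*\|_q^{-q}\int_{\R^{n-1}}h_*^{q-2}h^2 ,
$$
where $\|h_*\|_q$ is the norm in $L^q(\R^{n-1})$. Then (\ref{eq:lin}) reads $\Phi=(q-1)(A\otimes B)\Phi$. The first and second variations at the minimizer $a$ give $Aa=a$ and $A\le\frac1{q-1}$ on $a^\perp$. All translates of $h_*$ solve the Euler-Lagrange equation for $\mathcal R_q$. Differentiating it we get $B\,\partial_ih_*=\frac1{q-1}\partial_ih_*$.

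Let $\rho$ be the surface measure of $\S^{n-2}\subset\R^{n-1}$. On densities, $B$ is the integral operator whose kernel is a positive multiple of $\rho^{*(q-2)}(\omega-\omega')$. The function
$$
\rho*\rho\,(\xi)=c\,|\xi|^{-1}(4-|\xi|^2)^{\frac{n-4}{2}}\,1_{|\xi|<2}
$$
(see \cite{CO}) is radially nonincreasing, and so are its convolution powers. Hence the kernel has the form $K(\omega\cdot\omega')$ with $K$ nondecreasing.

Let $P_\ell$ be the Gegenbauer polynomial of $\S^{n-2}$ with $P_\ell(1)=1$. By the Funk-Hecke formula, $B$ acts on densities of degree $\ell\ge1$ as multiplication by
$$
\lambda_\ell=c\int_{-1}^1K(r)P_\ell(r)(1-r^2)^{\frac{n-4}{2}}dr
=\frac{c}{n-2}\int_{(-1,1)}\frac{P_\ell'(r)}{P_\ell'(1)}\,(1-r^2)^{\frac{n-2}{2}}\,dK(r).
$$
Here we integrated by parts, using the differential equation of $P_\ell$ and $P_\ell'(1)=\ell(\ell+n-3)/(n-2)$. For $\ell\ge2$, $P_\ell'$ is a nonconstant Gegenbauer polynomial, so $|P_\ell'|<P_\ell'(1)$ on $(-1,1)$. Therefore
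$$
0\le\lambda_\ell<\lambda_1=\frac1{q-1}\qquad\text{for }\ell\ge2 .
$$
Since $\Phi$ is odd, it has no component of degree $0$. Since $0\le A\le1$, it has no component of degree $\ell\ge2$. Its component of degree $1$ is $\f\otimes\partial_1h_*$ with $A\f=\f$, and so $\f\in\R a$.
\QED

\subsection{Proof of part $(ii)$}

Suppose that along a sequence the extremals are not axially symmetric. We normalize them as in Step 1, so that $|v_{j_0}(0,\cdot)|$ is maximal at $e$. There is a reflection $\tau$ fixing $e$ with $v\circ\tau\ne v$. After a rotation about $e$ we may assume that $\tau$ is always the reflection $y_1\mapsto-y_1$.

The limit of $v$ is $f=a\otimes h$ with $a_{j_0}(0)\ne0$, and $|h|$ is maximal at the origin. As $|h_*|$ is maximal only at the origin, we may take $h=h_*$. In particular $v$ and $v\circ\tau$ are tight and have the same limit. Put
$$
z=\frac{v-v\circ\tau}{Q(v-v\circ\tau)^{1/2}},\qquad V=\sum_{i=0}^{q-2}v^i(v\circ\tau)^{q-2-i}.
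$$
By (\ref{eq:EL}), $Q(z,\psi)=k^{-q\kappa}\int Vz\psi$ for all $\psi$. Let $\Phi$ be the limit of $z$ given by Lemma \ref{L:weak}. It is odd in $y_1$.

We take $\psi=Ig$ with $g\in\mathcal D$, and also $\psi=z$. In both cases the contribution of $K_R^c$ to the right hand side is at most $CN(v1_{K_R^c})^{q-2}$, which is small by tightness. On $K_R$ we pass to the limit by Lemma \ref{L:weak}$(b)$. The first choice gives (\ref{eq:lin}). The second one gives
$$
1=(q-1)\int(\T f)^{q-2}(\T\Phi)^2 .
$$
By Lemma \ref{L:nondeg}, $\Phi=c\,a\otimes\partial_1h_*$ with $c\ne0$.

On the other hand $e$ is a critical point of $v_{j_0}(0,\cdot)$, hence of $z_{j_0}(0,\cdot)$. The $C^1$ convergence in Proposition \ref{P:harm}$(i)$ then gives $c\,a_{j_0}(0)\,\partial_1^2h_*(0)=0$. This is impossible, because $\partial_1^2h_*(0)<0$.
\QED

\appendix
\section{Concentration of spherical harmonics}\label{S:harm}

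We prove Proposition \ref{P:harm}. The maps $R_k$ and $R_{k+j}$ differ by a dilation in $y$ and by a factor, both tending to $1$. So it suffices to prove $(i)$ and $(ii)$ for $j=0$.

\subsection{The case $q>2^*$}

The embedding is the Stein-Tomas theorem. Let $Z_\ell$ be the reproducing kernel of $\HH_\ell$, so that $Z_\ell(e,e)=\dim\HH_\ell/|\S^{n-1}|$. The classical bounds for Gegenbauer polynomials and the Mehler-Heine formula \cite[Theorems 7.32.2 and 8.1.1]{Sz} give
\begin{gather}
\label{eq:Zbound}
|Z_\ell(\sigma,\sigma')|\le C\ell^{n-2}\big(1+\ell\sin d(\sigma,\sigma')\big)^{-\frac{n-2}{2}},\\
\label{eq:MH}
\ell^{2-n}Z_\ell\big(\exp_e(y/\ell),\exp_e(y'/\ell)\big)\to\J(y-y').
\end{gather}
The functions $\J_y=\J(\cdot-y)$ satisfy $\langle h,\J_y\rangle=h(y)$, so they span a dense subspace of $\F$. Choose a countable, linearly independent subfamily with dense span $\F_0$. On it define
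$$
I_\ell\J_y=G_{\ell,y}:=\ell^{-\frac{n-2}{2}}Z_\ell\big(\cdot,\exp_e(y/\ell)\big).
$$
By (\ref{eq:MH}), $\|I_\ell g\|_2\to\|g\|$ and $\|G_{\ell,y}-I_\ell g\|_2\to\|\J_y-g\|$ for all $g\in\F_0$ and all $y\in\R^{n-1}$.

If $Y_\ell\weak h$, it follows that $R_\ell Y_\ell(1,y)=\langle Y_\ell,G_{\ell,y}\rangle\to h(y)$ for every $y$. The functions $R_\ell Y_\ell$ are uniformly bounded and solve elliptic equations whose coefficients converge smoothly. So the convergence holds in $C^1_{\rm loc}$. Since $Y_\ell(-\sigma)=(-1)^\ell Y_\ell(\sigma)$, this proves $(i)$.

Part $(ii)$ follows from (\ref{eq:Zbound}), because $q(n-2)/2>n-1$. For $(iii)$, combine $\|Y_\ell\|_q^q\le\|Y_\ell\|_\infty^{q-2^*}\|Y_\ell\|_{2^*}^{2^*}$ with (\ref{eq:sogge}) at the exponent $2^*$. This gives $\|Y_\ell\|_\infty\ge c\,\ell^{(n-2)/2}$. If the maximum is at $e$, every weak limit point has $h(0)\ne0$.
\QED

\subsection{The case $q<2^*$}

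Write $\sigma=(z,t)\in\mathbb C\times\R^{n-2}$ with $z=e^{i\phi}\sqrt{1-|t|^2}$. Then $d\sigma=d\phi\,dt$, so $R_\ell$ preserves $L^2$ norms. Here $U_R=\{|t|\le R/\sqrt\ell\}$. We say that $Y$ has \emph{order} $m$ if $\partial_\phi Y=imY$. The following local smoothing estimate provides compactness.

\begin{Lemma}\label{L:smoothing}
Fix $R\ge1$. If $\ell$ is large and $Y$ is a complex spherical harmonic of degree $\ell$ and order $m$, then
$$
\int_{U_R}|Y|^2\le C_R\,(1+\ell-|m|)^{-1/2}\,\|Y\|_2^2 .
$$
\end{Lemma}

\proof
Let $\|Y\|_2=1$, $\lambda=\ell(\ell+n-2)$ and $D=\lambda-m^2\ge\ell(1+\ell-|m|)$. Denote by $\nabla'$ the part of the gradient orthogonal to $\partial_\phi$. Then
$$
|\nabla Y|^2=|\nabla'Y|^2+\frac{m^2|Y|^2}{1-|t|^2},\qquad
\int\Big(|\nabla'Y|^2+\frac{m^2|t|^2|Y|^2}{1-|t|^2}\Big)=D .
$$
Hence $\int|t|^2|\nabla Y|^2\le D$ and $\int|t||\nabla Y|^2\le\sqrt{\lambda D}$.

For real $\psi$, multiplying $-\Delta Y=\lambda Y$ by $2\nabla\psi\cdot\nabla\overline Y+\overline Y\Delta\psi$ gives the Morawetz identity
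$$
4\int\nabla^2\psi(\nabla Y,\nabla\overline Y)=\int|Y|^2\Delta^2\psi .
$$
Take $\psi=\Psi(t_i)$ with $\Psi(r)=(r^2+1/\ell)^{1/2}$. Then $|\Delta^2\psi|\le C\ell^{3/2}$ and
$$
\nabla^2\psi(\nabla Y,\nabla\overline Y)=\Psi''\,|\nabla t_i\cdot\nabla Y|^2-t_i\Psi'\,|\nabla Y|^2 .
$$
Moreover $|\Psi'|\le1$ and $\Psi''>0$ everywhere. On $U_{2R}$ we have $\Psi''\ge c_R\sqrt\ell$ and $\sum_i|\nabla t_i\cdot\nabla Y|^2\ge\frac12|\nabla'Y|^2$. Summing over $i$ we get
$$
\int_{U_{2R}}|\nabla'Y|^2\le C_R\,\ell^{-1/2}\big(\sqrt{\lambda D}+\ell^{3/2}\big)\le C_R\sqrt{\ell D}.
$$
Finally, test the equation with $\chi^2\overline Y$, where $\chi=\chi(t)$ equals $1$ on $U_R$, is supported in $U_{2R}$, and has $|\nabla\chi|^2\le C\ell$. Since $m^2|t|^2/(1-|t|^2)\le C_R\ell$ on $U_{2R}$,
$$
D\int_{U_R}|Y|^2\le2\int_{U_{2R}}|\nabla'Y|^2+C_R\,\ell\le C_R\sqrt{\ell D}.
$$
\QED

\noindent\textbf{The maps $I_\ell$.}
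For $a\in\mathbb C^{n-2}$ the polynomial $\big(z+\ell^{-1/2}a\cdot t-\frac{a\cdot a}{4\ell}\,\overline z\big)^\ell$ is harmonic, as one checks using $\Delta=4\partial_z\partial_{\overline z}+\Delta_t$. For a multi-index $\nu$, let $B_{\ell,\nu}$ be its derivative $\partial_a^\nu$ at $a=0$, multiplied by $\ell^{(n-2)/4}$. This is a spherical harmonic of degree $\ell$ and order $\ell-|\nu|$. Expanding the power we find that, pointwise,
$$
\zeta^{-\ell}R_\ell B_{\ell,\nu}\to g_\nu:=2^{-|\nu|}\zeta^{-|\nu|}H_\nu(y)\,e^{-|y|^2/2},
$$
where $H_\nu$ is the Hermite polynomial. For large $\ell$ the left hand side is bounded by $C_\nu(1+|y|)^{|\nu|}e^{-|y|^2/4}$. So the convergence holds in $L^r(X)$ for all $r<\infty$.

The $g_\nu$ form an orthogonal basis of $\F$ over $\mathbb C$. Let $\F_0$ be their complex span, and set $I_\ell(c\,g_\nu)=\sqrt2\,{\rm Re}(c\,B_{\ell,\nu})$. Then $R_\ell I_\ell g-[g]_\ell\to0$ in $L^r(X)$. This gives $\|I_\ell g\|_2\to\|g\|$ and part $(ii)$. Applying (\ref{eq:sogge}) to $I_\ell g$, we also get $\F\hookrightarrow L^r(X)$ for $2\le r\le2^*$.

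\medskip\noindent\textbf{Proof of $(i)$.}
Fix an integer $p\ge0$. For large $\ell$, the homogeneous polynomials of degree $\ell$ and order $\ell-p$ have the basis $z^{\ell-p}|z|^{2i}t^\nu$, $2i+|\nu|=p$. Subtracting the dimension found in degree $\ell-2$, we see that the harmonic ones form a space of dimension $\#\{\nu~|~|\nu|=p\}$. Hence the $B_{\ell,\nu}$ with $|\nu|=p$ form a basis of this space for large $\ell$, and their Gram matrix has an invertible limit.

Let $Y_\ell\weak h$ and fix $J$. Denote by $Y_\ell^J$ the part of $Y_\ell$ with orders $|m|\ge\ell-J$, and by $h^J$ the projection of $h$ onto the $g_\nu$ with $|\nu|\le J$. By the previous paragraph, $\|Y_\ell^J-I_\ell h^J\|_2\to0$. Different orders are orthogonal on $U_R$, so Lemma \ref{L:smoothing} gives $\|Y_\ell-Y_\ell^J\|_{L^2(U_R)}\le C_RJ^{-1/4}$. Letting $J\to\infty$ we obtain $R_\ell Y_\ell-[h]_\ell\to0$ in $L^2_{\rm loc}$. This sequence is bounded in $L^{2^*}$ by (\ref{eq:sogge}), so it tends to zero in $L^q_{\rm loc}$.

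\medskip\noindent\textbf{Proof of $(iii)$.}
We use the Kakeya-Nikodym theorem of Sogge \cite{S2} for $n=3$, and of Blair and Sogge \cite{BS} in higher dimension.

\smallskip\noindent
\emph{Let $2<q<2^*$ and let $Y_\ell\in\HH_\ell$ be normalized in $L^2$. If the integral of $|Y_\ell|^2$ over the $\ell^{-1/2}$-neighborhood of a unit geodesic arc tends to $0$, uniformly with respect to the arc, then $\|Y_\ell\|_q=o(\ell^\kappa)$.}
\smallskip

Under the assumptions in $(iii)$, $\|Y_\ell\|_2$ is bounded from below by (\ref{eq:sogge}). So we can rotate $Y_\ell$ in such a way that $\liminf\int_{U_1}|Y_\ell|^2>0$. By $(i)$, no weak limit point vanishes.
\QED

\section{Remarks and open problems}

The following points are not settled here.

\medskip
i) For $q=2^*$ we have only the two-sided bound of Theorem \ref{T:order}. Concentration near a line and near a plane then give the same order, and intermediate scales may also play a role.

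\medskip
ii) Are the extremals axially symmetric for every $q>2^*$ and large $|\alpha|$? By Theorem \ref{T:axial}$(iii)$, a positive answer would show that constants maximize all the non-endpoint Stein-Tomas inequalities with $q\le2^{**}$.

\medskip
iii) The number $\alpha_0$ in Theorem \ref{T:pos} is not explicit. In the whole space, do extremals change sign for every $q$ as soon as $|\alpha-2|^2>(n-1)^2+1$? This is the condition found in \cite{CM} for $q$ close to $2$.

\end{document}
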